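# Lévy processes whose transition densities are entire in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Lévy processes on $\mathbb R^d$ whose transition density away from the origin is given, together with its space derivatives, by a power series in time that converges for all times. The criterion is necessary and sufficient, and nothing is assumed about the process in advance. For subordinators we also give a local version, in the form of explicit inequalities for the Lévy measure. When the characteristic exponent has order $\alpha<1$, the criterion reduces to a Gevrey condition on the Lévy density. Analyticity of the Lévy density turns out to be neither necessary nor sufficient.

## 1. Introduction

The Lévy measure of a Lévy process $X$ is the first time derivative, at $t=0$ and away from the origin, of the law of $X_t$. For many processes the whole density of $X_t$ can be recovered from its higher derivatives:
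$$p(x;t)=\sum_{n\ge1}u_n(x)\frac{t^n}{n!},\qquad x\neq0, \tag{1}$$
where $u_1=u$ is the Lévy density. Barndorff-Nielsen and Hubalek (2008), Theorem 8, proved that (1) holds for all $t$ if $X$ is a subordinator and $u$ is analytic in a sector, of exponential growth there, and of the form $az^{-1-\alpha}+O(|z|^\beta)$ near zero, with $0<\alpha<1$ and $\beta>-1$. They left processes in $\mathbb R^d$ to later work.

We give necessary and sufficient conditions, in every dimension. Let $\psi$ be the characteristic exponent of $X$ and put
$$\omega(\xi)=|\psi(\xi)|+\log(e+|\xi|). \tag{2}$$
Our main result, Theorem 3, says that (1) holds for all $t$, uniformly away from the origin and with all space derivatives, exactly when two conditions are met. First, $\psi(\xi)=o(|\xi|)$. Second, near each large $\xi$, the function $\psi$ is exponentially close to a function that is holomorphic and $O(\omega(\xi))$ on a ball whose radius is an arbitrarily large multiple of $\omega(\xi)$. Theorem 4 settles the problem for subordinators with convergence on compact subsets of $(0,\infty)$. Theorem 5 translates both criteria into derivative bounds for $u$ when $|\psi(\xi)|\asymp|\xi|^\alpha$.

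Several earlier works bear on (1). The closest is Ascione, Savov and Toaldo (2023), Theorem 3.20. They obtain the series for subordinators whose Laplace exponent continues holomorphically, with suitable growth, to a sector wider than a half-plane. This includes all complete Bernstein functions. Dong, Zeng and Zhang (2021) prove analyticity at $t=0$, for $x\ne0$, of the heat kernel of $(-\Delta)^{\alpha/2}$ with $\alpha\le1$. Expansions of finite order are studied by Rüschendorf and Woerner (2002) and Figueroa-López and Houdré (2009). All of these give sufficient conditions.

We borrow several ideas. The role of zero-free regions of Fourier transforms is modelled on the theory of hypoelliptic convolution equations; see Ehrenpreis (1960), Hörmander (1961) and Bonet, Fernández and Meise (2000). Our cut-off functions are those of Ehrenpreis; see Hörmander (1983), Section 1.3. Measuring regularity by approximate holomorphic continuation is in the spirit of Dyn'kin's almost analytic extensions; see Fürdös *et al.* (2019). High-order differences of $p$ in time appear in Barndorff-Nielsen and Hubalek (2008), Section 2.5.

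Section 2 fixes the terminology and the scope of the results. Section 3 contains the theorems and Section 4 the examples. Four auxiliary lemmas are proved in the Appendix.

## 2. Initial remarks

### 2.1. Notation and definitions

Let $P_t$ be the law of $X_t$ and $U$ the Lévy measure. We write $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(dx)$, so that $\hat P_t=e^{t\psi}$. Open balls in $\mathbb R^d$ and $\mathbb C^d$ are denoted by $B(\xi,\rho)$ and $B_{\mathbb C}(\xi,\rho)$. For a polynomial $S$ in one variable, $\|S\|$ is the sum of the absolute values of its coefficients. For a subordinator, $\psi$ extends to the closed upper half-plane, and $\kappa(\theta)=\psi(i\theta)$ is the cumulant function.

**Definition 1.** The process $X$ is *entire* if there is a Borel function $p(x;t)$ on $(\mathbb R^d\setminus\{0\})\times\mathbb C$ such that:

- $p(\cdot\,;t)$ is a density of $P_t$ on $\mathbb R^d\setminus\{0\}$ for each $t\ge0$;
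- $p(x;\cdot)$ is entire for each $x$;
- $p$ is bounded on every set $\{|x|\ge r,\ |t|\le T\}$ with $r,T>0$.

It is *smoothly entire* if, in addition, all derivatives $\partial_x^\beta p$ exist and are bounded on these sets. A subordinator is *locally entire*, or *locally smoothly entire*, if the same holds with the sets $\{r\le x\le L,\ |t|\le T\}$.

By Cauchy's estimates, these properties amount to uniform convergence of (1), or of (1) and its space derivatives, on the sets in question.

The coefficients are then determined. Differentiating $\int f\,dP_t$ at $t=0$ for test functions $f$ shows that $u_n$ is the restriction to $x\neq0$ of the distribution with Fourier transform $\psi^n$. In particular, $u_1$ is a density of $U$. For a subordinator without drift, $-\kappa(\theta)/\theta$ is the Laplace transform of the tail $U^+(x)=U((x,\infty))$. We thus recover the formula $u_n=(-d/dx)^n(U^+)^{*n}$ of Barndorff-Nielsen and Hubalek.

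### 2.2. A motivating example

For the $\alpha$-stable subordinator and complex $t$, the function $e^{t\psi(\xi)}$ may grow like $e^{|t||\xi|^\alpha}$. Moving the inversion contour a distance $R|\xi|^\alpha$ into the lower half-plane produces a factor $e^{-Rx|\xi|^\alpha}$, which compensates for this growth when $R$ is large. So the classical argument uses far less than a sector. It also tolerates errors of size $e^{-R|\xi|^\alpha}$ in $\psi$. This suggests the condition in Theorem 3.

### 2.3. Scope

We show that the plain and smooth notions in Definition 1 coincide whenever
$$\liminf_{|\xi|\to\infty}|\psi(\xi)|/\log|\xi|>0. \tag{3}$$
Without (3) they can differ, as a compound Poisson process with a bounded discontinuous jump density shows. In that case we characterize only the smooth notion. For series with a finite radius of convergence we prove only a necessary condition, Theorem 2.

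## 3. Main results

### 3.1. A bound for the radius of convergence

**Theorem 2.** *Suppose $p(x;t)$ is bounded for $|x|\ge\varepsilon$, $|t|<T$, is holomorphic in $t$, and is a density of $P_t$ on $\{|x|\ge\varepsilon\}$ for $0\le t<T$. Then*
$$\limsup_{|\xi|\to\infty}\frac{|\psi(\xi)|}{|\xi|}\le C\,\frac{\varepsilon}{T},$$
*where $C$ is an absolute constant. In particular, an entire process has $\psi(\xi)=o(|\xi|)$.*

**Proof.** Let $A$ be a large and $\eta$ a small absolute constant, both fixed below, and put $\tau=\eta^2T/5$. It suffices to rule out that $\tau|\psi(\xi^*)|\ge A\varepsilon|\xi^*|$ for arbitrarily large $\xi^*$. For such a point let $n=\lfloor\tau|\psi(\xi^*)|\rfloor$, so that $\varepsilon|\xi^*|\le2n/A$. By continuity there are $s_0,\dots,s_n\in[0,1]$ with
$$\tau|\psi(s_j\xi^*)|=(n+j)/4.$$

Write $\psi=\psi_1+\psi_2$, where $\psi_2(\xi)=\int_{|x|>L}(e^{i\xi\cdot x}-1)U(dx)$ and $L$ is so large that $\tau|\psi_2|\le1/64$. Then $|\nabla\psi_1(\xi)|=O(1+|\xi|)$. For large $n$ and $|y|\le n^{-2}$ we therefore have
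$$\tau|\psi(y+s_j\xi^*)-\psi(s_j\xi^*)|\le1/16.$$

Put $q=e^{\tau\psi/n}$ and write $(q-1)^nq^k=H_k+E_k$, $0\le k\le n$, as in Lemma A.3(i). Since $\|E_k\|_2\le\eta^n$, averaging over $|y|\le n^{-2}$ gives, for large $n$, a point $y$ with
$$|E_k(y+s_j\xi^*)|\le(2\eta)^n\qquad\text{for all }j,k.$$

The numbers $w_j=\tau\psi(y+s_j\xi^*)/n$ satisfy $1/8\le|w_j|\le9/16$ and $|w_j-w_k|\ge|j-k|/(8n)$. On the disc $|w|\le9/16$ we have $|e^w-e^{w'}|\ge|w-w'|/5$. Hence the points $q_j=e^{w_j}$ satisfy
$$|q_j|\le1,\qquad|q_j-1|\ge\frac1{40},\qquad|q_j-q_k|\ge\frac{|j-k|}{40n}.$$
For every polynomial $S$ of degree at most $n$, Lagrange interpolation now gives
$$\|S\|\le\max_j|S(q_j)|\sum_{j=0}^n\frac{(80n)^n}{j!(n-j)!}\le(160e)^n\max_j|S(q_j)|. \tag{4}$$

Choose $S(z)=\sum_{k=0}^na_kz^k\not\equiv0$ such that $h(s)=\sum_ka_kH_k(y+s\xi^*)$ has a zero of order at least $n$ at $s=0$. This is possible because it imposes $n$ linear conditions on $n+1$ coefficients. Lemma A.3(i) gives $|h^{(n)}|\le2^n(\varepsilon|\xi^*|)^n\|S\|$ on the real line, so $|h|\le(4e/A)^n\|S\|$ on $[0,1]$. It follows that
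$$|S(q_j)|\le40^n\{(4e/A)^n+(2\eta)^n\}\|S\|.$$
This contradicts (4) if $A$ is large enough and $\eta$ small enough. $\square$

### 3.2. The criterion in $\mathbb R^d$

**Theorem 3.** *A Lévy process on $\mathbb R^d$ is smoothly entire if and only if the following two conditions hold.*

(a) *$\psi(\xi)=o(|\xi|)$ as $|\xi|\to\infty$.*

(b) *There is a constant $C_0$ such that, for every $R\ge1$ and all sufficiently large $\xi$, some holomorphic function $g$ on $B_{\mathbb C}(\xi,R\omega(\xi))$ satisfies*
$$|g|\le C_0\,\omega(\xi),\qquad\int_{B(\xi,R\omega(\xi))}|\psi-g|\le e^{-R\omega(\xi)}. \tag{5}$$

*If (3) holds, then* (a) *and* (b) *are also equivalent to $X$ being entire.*

**Proof of necessity.** Let $X$ be entire. Condition (a) follows from Theorem 2. We prove (5) for large $\xi$ in each of two cases:

1. $|\psi(\xi)|\ge c\,\omega(\xi)$, where $c\in(0,1)$ is fixed;
2. $|\psi(\xi)|<\omega(\xi)/2$ and $X$ is smoothly entire.

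Under (3), only case 1 is needed. For a smoothly entire process we use both cases, with $c=1/2$.

Fix $R$ and a small $\eta>0$. In this part of the proof, constants $C$ depend only on $c$ and $d$, while the meaning of "large $\xi$" may depend on $R$ and $\eta$. Put
$$\omega=\omega(\xi),\quad n=\lceil\omega\rceil,\quad B=B(\xi,R\omega),\quad\phi=\psi-\psi(\xi),\quad q=e^{\psi/n},\quad q_0=e^{\psi(\xi)/n}.$$
By Lemma A.1, $\sup_B|\phi|=o(n)$, and so $\sup_B|q-q_0|\to0$.

*Step 1.* We construct a function $H_\lambda(\zeta)$, entire in $(\lambda,\zeta)\in\mathbb C\times\mathbb C^d$, such that for $|\lambda|\le1$
$$e^{\lambda\phi}=H_\lambda+E_\lambda\ \text{ on }B,\qquad|H_\lambda(\zeta)|\le C^ne^{|\Im\zeta|/R},\qquad\int_B|E_\lambda|\le(C\eta)^n. \tag{6}$$

In case 1 we have $c/2\le|\psi(\xi)|/n\le1$, so $|q_0|\ge1/e$ and $|q_0-1|\ge c/8$. With the principal branch of the power, the function
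$$f_\lambda(z)=(z/q_0)^{\lambda n}(z-1)^{-n}$$
is holomorphic and bounded by $C^n$ on $|z-q_0|\le c/16$. Its Taylor polynomial $S_\lambda$ of degree $n$ at $q_0$ has coefficients that are polynomials in $\lambda$, and $\|S_\lambda\|\le C^n$. Since $q-q_0\to0$ on $B$, we have $|S_\lambda(q)-f_\lambda(q)|\le\eta^n$ there for large $\xi$. Also $(q-1)^nf_\lambda(q)=e^{\lambda\phi}$ on $B$.

Now apply Lemma A.3(i), with $\tau=1$ and $\varepsilon=1/R$, to each term of $(q-1)^nS_\lambda(q)$. As the volume of $B$ is at most $2^n$, we obtain (6).

In case 2, omit the factor $(z-1)^{-n}$ and use Lemma A.3(ii). Here $\log(e+|\xi|)\ge\omega/2$, so all points of $B$ have modulus at least $e^{n/3}$. Taking $s$ in that lemma with $e^{-s/3}<\eta$ gives (6) again.

*Step 2.* Let $J=H_\lambda H_{-\lambda}-1$, and let $\Lambda$ be the constant of Lemma A.4. By (6), $|J|\le C^n$ on $B_{\mathbb C}(\xi,\Lambda R\omega)$. On $B$ we have
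$$J=-e^{\lambda\phi}E_{-\lambda}-E_\lambda H_{-\lambda},$$
so the mean of $|J|$ over $B$ is at most $(C\eta)^n$. Apply Lemma A.4 with $m$ a large multiple of $n$. If $\eta$ is small, we get $|J|\le1/2$ on $B_{\mathbb C}(\xi,R\omega)$. On this ball, therefore, $H_\lambda\ne0$ for $|\lambda|\le1$, and $|H_0|\ge1/2$.

*Step 3.* For $\zeta\in B_{\mathbb C}(\xi,R\omega)$, the function $\lambda\mapsto\log(H_\lambda(\zeta)/H_0(\zeta))$ is holomorphic in the unit disc, vanishes at $0$ and has real part at most $Cn$. By the Borel–Carathéodory inequality, its derivative at $0$ has modulus at most $2Cn$. Writing a dot for $\partial_\lambda$, put
$$g=\psi(\xi)+\dot H_0/H_0.$$
Then $g$ is holomorphic and $|g|\le C_0\omega$, with $C_0$ independent of $R$. On $B$,
$$g-\psi=(\phi E_0-\dot E_0)/H_0.$$
By (6) and Cauchy's formula in $\lambda$, we get $\int_B|g-\psi|\le2(n+1)(C\eta)^n$. This is at most $e^{-R\omega}$ if $\eta$ is small enough in terms of $R$.

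**Proof of sufficiency.** We may assume $C_0\ge2$. We construct $p$ and prove the following estimate. There is a constant $C_1$ such that, for every $R\ge1$ and some $C=C(R)$,
$$|\partial_x^\beta p(x;t)|\le C^{|\beta|+1}e^{C|t|}+C\int_{\mathbb R^d}(2|\xi|)^{|\beta|+1}e^{(C_1|t|-Rr)\omega(\xi)}\,d\xi \tag{7}$$
for all $\beta$, all $t\in\mathbb C$, all $0<r\le1$ and all $|x|\ge r$.

Fix $R$ and $r$. Let $b$ be a smooth probability density supported in the unit ball, and put
$$A=\max_i\|\partial_ib\|_1,\qquad c=\{e(8A+1)\sqrt d\}^{-1},\qquad K=3R/c.$$
Let $m$ run through the powers of two and put $j_m=\lfloor cKrm\rfloor$. Let $\rho_m$ be the convolution of $j_{2m}+1$ copies of $b$, each rescaled to the ball of radius $Km/(j_{2m}+1)$. Then $\rho_m$ is supported in $B(0,Km)$, and
$$\|\rho_m\|_\infty\le C,\qquad\|\partial_i^k\rho_m\|_1\le(4Acr)^k\quad(0\le k\le j_{2m}).$$

Put $\theta_m=1_{\{\omega\le m\}}*\rho_m$ and $\chi_m=\theta_m-\theta_{m/2}$. Thus $|\partial_i^k\chi_m|\le2(4Acr)^k$ for $k\le j_m$. By Lemma A.1 there is an $m_0$, independent of $r$, such that for $m\ge m_0$ the function $\theta_m$ equals $1$ on $\{\omega\le m/2\}$ and $0$ on $\{\omega>2m\}$. Hence
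$$1=\theta_{m_0}+\sum_{m>m_0}\chi_m.$$
Enlarging $m_0$, we may also assume that for $m>m_0$ every point within distance $Km$ of $\operatorname{supp}\chi_m$ lies in $V_m=\{m/5\le\omega\le3m\}$.

Insert this partition of unity into the formal integral
$$(2\pi)^{-d}\int(-i\xi)^\beta e^{t\psi(\xi)-ix\cdot\xi}\,d\xi. \tag{8}$$
Each resulting term is entire in $t$. The term with $\theta_{m_0}$ is bounded by $C^{|\beta|+1}e^{C|t|}$. Apart from the factor $(2\pi)^{-d}$, the term with $\chi_m$ equals $\int_{V_m}I(y)\,dy$, where
$$I(y)=\int\chi_m(\xi)\rho_m(\xi-y)(-i\xi)^\beta e^{t\psi(\xi)-ix\cdot\xi}\,d\xi.$$

Fix $y\in V_m$ and take $g$ from (b) at the point $y$, with $10K$ in place of $R$. It is defined on $B_{\mathbb C}(y,2Km)$. If $m_0$ is large, then $2Km\le|y|$, and $|\psi|\le2\omega(y)$ on $B(y,Km)$. Put
$$M=(2|y|)^{|\beta|}e^{C_0|t|\omega(y)}.$$
By (5), replacing $\psi$ by $g$ changes $I(y)$ by at most $CM|t|e^{-10K\omega(y)}$.

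The function $G(\zeta)=(-i\zeta)^\beta e^{tg(\zeta)}$ is bounded by $M$ on $B_{\mathbb C}(y,2Km)$. On $B(y,Km)$, Cauchy's estimates give
$$|\partial_i^kG|\le Mk!(Km)^{-k}\le M(cr)^k\qquad(k\le j_m).$$
Choose $i$ with $|x_i|\ge r/\sqrt d$ and integrate by parts $j_m$ times in $\xi_i$. By the Leibniz rule, the integral with $g$ in place of $\psi$ is bounded by
$$2M\{(8A+1)c\sqrt d\}^{j_m}=2Me^{-j_m}\le2eMe^{-Rr\omega(y)}.$$
Each $y$ lies in at most four of the sets $V_m$. Hence the absolute values of all the terms sum to at most the right-hand side of (7), with $C_1=C_0+1$.

Since $\omega(\xi)\ge\log(e+|\xi|)$, the integral in (7) is finite when $Rr>C_1|t|+|\beta|+d+1$. Given $r$, $T$ and $k$, a large $R$ therefore makes our series converge uniformly on $\{|x|\ge r,\ |t|\le T\}$ for all $|\beta|\le k$. The sums are continuous in $x$ and holomorphic in $t$.

For $t\ge0$ we have $|e^{t\psi}|\le1$, so the same series converges to $\partial^\beta P_t$ in the sense of distributions. By the identity theorem in $t$, the sums obtained from different $R$ and $r$ agree wherever the corresponding bounds are finite. They define the required function $p$, which satisfies (7). $\square$

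### 3.3. Subordinators

For a subordinator, large jumps do not affect the density on a bounded interval, apart from an exponential factor in $t$. The natural notions are therefore the local ones, and the criterion becomes explicit.

**Theorem 4.** *A subordinator without drift is locally smoothly entire if and only if, for every $R\ge1$ and all sufficiently large $\xi$,*
$$\left|\int_0^\infty x^ke^{-\omega(\xi)x}e^{i\xi x}\,U(dx)\right|\le\frac{k!\,\omega(\xi)}{(R\omega(\xi))^k}\qquad\text{for }1\le k\le R\omega(\xi). \tag{9}$$
*If (3) holds, this is also equivalent to being locally entire.*

**Proof.** Condition (a) holds automatically, and the left-hand side of (9) is $|\psi^{(k)}(\xi+i\omega(\xi))|$.

*Necessity.* With $\omega=\omega(\xi)$ fixed, repeat Steps 1–3 above with
$$\phi=\psi(\cdot+i\omega)-\psi(\xi),\qquad q=e^{\psi(\cdot+i\omega)/n}.$$
Lemma A.1 still gives $\sup_B|\phi|=o(n)$. The measures in Lemma A.3 are now multiplied by $e^{-\omega x}$. Their parts on $[L,\infty)$ have total variation at most $2^ne^{-\omega L}$, which is less than $\eta^n$ for a large fixed $L$. These parts can be put into the error term.

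On the remaining bounded interval the local hypothesis applies. In case 1 we argue as in Lemma A.3(i). In case 2 we cut $P_t$ smoothly into pieces on $[0,\varepsilon]$, $[\varepsilon/2,2L]$ and $[L,\infty)$. By partial integration, the transform of the middle piece is $O(|\xi|^{-s})$ on $B+i\omega$ for every $s$. So (6) holds in both cases.

Consequently, for any $R'\ge1$ and large $\xi$, there is a $g$ satisfying (5) with $R'$ in place of $R$ and $\psi(\cdot+i\omega)$ in place of $\psi$. The function $J=\psi(\cdot+i\omega)-g$ is holomorphic and bounded by $(C_0+2)\omega$ on $|\zeta-\xi|<\omega$. Apply Lemma A.4 with $\rho=\omega/\Lambda$ and $m=\lfloor R'\omega/(2\log\Lambda)\rfloor$. This gives $|J|\le e^{-\gamma R'\omega}$ on $|\zeta-\xi|<\omega/\Lambda$, with an absolute constant $\gamma>0$. Cauchy's estimates yield
$$\frac{|\psi^{(k)}(\xi+i\omega)|}{k!}\le\frac{C_0\omega}{(R'\omega)^k}+e^{-\gamma R'\omega}\Big(\frac\Lambda\omega\Big)^k.$$
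This implies (9) when $R'$ is large in terms of $R$.

*Sufficiency.* We prove (7) for $r\le x\le L$, with $C$ now depending on $R$ and $L$. Let $R'\ge144R^2$ be large in terms of $R$ and $L$. For integers $l$ put
$$\omega_l=\omega(l),\qquad z_l=l+i\omega_l,\qquad z_l'=l-2iR\omega_l.$$
By Lemma A.1, $\omega_{l+1}/\omega_l\to1$. Let $g_l$ be the Taylor polynomial of $\psi$ at $z_l$ of degree $\lfloor R'\omega_l\rfloor$. For $|l|\ge l_0$, with $l_0$ large, we have
$$\begin{aligned}
|g_l|&\le3\omega_l&&\text{on }|\zeta-z_l|\le R'\omega_l/2,\\
|\psi-g_l|&\le4\omega_l2^{-R'\omega_l}&&\text{on }|\zeta-z_l|\le\omega_l/2,\\
|g_l-g_{l-1}|&\le2^{-R'\omega_l/5}&&\text{on }|\zeta-z_l|\le3R\omega_l.
\end{aligned}\tag{10}$$
The first line follows from (9) with $R'$ in place of $R$. The second holds because $|\psi|\le2\omega_l$ on $|\zeta-z_l|<\omega_l$. By these two lines, $|g_l-g_{l-1}|$ is at most $2^{-R'\omega_l/2}$ on the circle of radius $\omega_l/4$ about $z_l$, and at most $7\omega_l$ on that of radius $R'\omega_l/4$. The third line then follows from the three circles theorem.

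For $\delta>0$ write
$$\Phi_f(\zeta)=(-i\zeta)^\beta e^{tf(\zeta)-ix\zeta-\delta\zeta^2}.$$
If $t\ge0$, then $(2\pi)^{-1}\int_{\mathbb R}\Phi_\psi$ is the $\beta$th derivative of $P_t$ convolved with a Gaussian of variance $2\delta$. Since $\omega_l=o(|l|)$, we may move the contour to the polygon through the points $z_l$. By Cauchy's theorem, applied to each $\Phi_{g_l}$, the part to the right of $z_{l_0}$ equals
$$\int_{z_{l_0}}^{z'_{l_0}}\Phi_{g_{l_0}}+\sum_{l\ge l_0}\left[\int_{z_l}^{z_{l+1}}(\Phi_\psi-\Phi_{g_l})+\int_{z'_l}^{z'_{l+1}}\Phi_{g_l}+\int_{z_{l+1}}^{z'_{l+1}}(\Phi_{g_{l+1}}-\Phi_{g_l})\right]. \tag{11}$$
Here all paths are segments, and $|e^{-\delta\zeta^2}|\le1$ on them.

We estimate (11) for complex $t$, using $|e^{-ix\zeta}|=e^{x\Im\zeta}$. In the middle integral this factor is at most $e^{-3Rr\omega_l/2}$. In the other two it is at most $e^{2L\omega_l}$, while (10) supplies a factor $2^{-R'\omega_l/6}$. For large $R'$, the $l$th bracket is therefore bounded by
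$$C\omega_l(2l)^\beta e^{(5|t|-3Rr/2)\omega_l},$$
uniformly in $\delta$. The part of the polygon to the left of $z_{-l_0}$ is treated in the same way. The finitely many remaining segments contribute at most $C^{\beta+1}e^{C|t|}$ for $\delta\le1$.

Summing over $l$ gives the right-hand side of (7), with $C_1=6$. Let $\delta\to0$ by dominated convergence, and conclude with the identity theorem as in Theorem 3. $\square$

### 3.4. The criterion in terms of the Lévy density

**Theorem 5.** *Suppose $|\psi(\xi)|\asymp|\xi|^\alpha$ as $|\xi|\to\infty$, where $0<\alpha<1$. Then $X$ is entire if and only if $U$ has a smooth density $u$ on $\mathbb R^d\setminus\{0\}$ and there is an $N$ such that, for every $\delta>0$,*
$$|\partial^\beta u(x)|\le C_\delta\,r^{-N}\Big(\frac{\delta|\beta|}{r}\Big)^{|\beta|/\alpha},\qquad r=\min(1,|x|), \tag{12}$$
*for all $x\neq0$ and all $\beta$, with $0^0=1$. A subordinator with such an exponent is locally entire if and only if (12) holds on each interval $(0,L]$, with $C_\delta$ allowed to depend on $L$.*

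**Proof.** *Necessity.* Condition (3) holds, so Theorem 3 or Theorem 4 provides the estimate (7). Since $u=\partial_tp(\cdot\,;0)$, we have
$$|\partial^\beta u(x)|\le r^{-1}\sup_{|t|=r}|\partial_x^\beta p(x;t)|.$$
Take $R\ge2C_1$, write $k=|\beta|$, and use $\omega(\xi)\ge c|\xi|^\alpha$. The integral in (7) is then at most
$$C_2^{k+1}\,\Gamma\Big(\frac{k+d+1}\alpha\Big)(Rr)^{-(k+d+1)/\alpha},$$
with $C_2$ independent of $R$. As $R$ is arbitrary, Stirling's formula gives (12) with $N=1+(d+1)/\alpha$.

*Sufficiency.* Averaging $-\Re\psi$ over balls gives $U(|x|>s)\le Cs^{-\alpha}$ for $s\le1$, and so $\int_{|x|\le s}|x|\,U(dx)\le Cs^{1-\alpha}$. The growth of $\psi$ excludes a drift and a Gaussian part. Thus $\psi(\xi)=\int(e^{i\xi\cdot x}-1)u(x)\,dx$.

Choose $0\le\varphi\le1$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$, in a Gevrey class of order strictly between $1$ and $1/\alpha$. Put
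$$f=(1-\varphi)u,\qquad f_r(x)=\{\varphi(x/r)-\varphi(2x/r)\}u(x)\quad(r\le1).$$
By the Leibniz rule, for every $\delta>0$,
$$|\partial_i^kf|\le C_\delta(\delta k)^{k/\alpha},\qquad|\partial_i^kf_r|\le C_\delta r^{-N}(\delta k/r)^{k/\alpha}.$$

Fix $R$, let $\xi$ be large and put $\omega=\omega(\xi)$. For some coordinate $i$ we have $|\zeta_i|^\alpha\ge c_1\omega$ throughout $B_{\mathbb C}(\xi,R\omega)$. Integrate by parts $k=\lfloor c_1r\omega/(e\delta)\rfloor$ times in $\hat f_r$. For $f$, use Lemma A.2 with $k=\lfloor c_1\omega/(2e\delta)\rfloor$. Since $\delta$ is arbitrary, we find for every $A$ that
$$|\hat f_r|\le C_Ar^{-N}e^{-Ar\omega}\ \text{ on }B_{\mathbb C}(\xi,R\omega),\qquad\int_{B(\xi,R\omega)}|\hat f|^2\le C_Ae^{-A\omega}. \tag{13}$$

Let $a=(1-\alpha)/(2R)$, and let $s$ be a power of two with $s\le a\omega^{-1}\log\omega<2s$. Define the entire function
$$g(\zeta)=\int(e^{i\zeta\cdot x}-1)\varphi(x/s)u(x)\,dx+\sum_{r=2s,4s,\dots,1}\hat f_r(\zeta)-\int(1-\varphi(x/s))u(x)\,dx.$$
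On $\mathbb R^d$ we have $\psi-g=\hat f$, so (13) gives the second inequality in (5).

It remains to bound $g$ on $B_{\mathbb C}(\xi,R\omega)$. The first integral is at most
$$\int|e^{i\xi\cdot x}-1|\,U(dx)+CR\omega e^{R\omega s}s^{1-\alpha}\le C\omega+o(\omega),$$
with $C$ independent of $R$. The sum has $O(\log\omega)$ terms, each $O(\omega^{N-Aa})$, so it tends to zero if $A$ is large. The last integral is $O(s^{-\alpha})=o(\omega)$. This proves (b), and Theorem 3 applies.

For the local statement, apply this to the subordinator with Lévy density $\varphi(x/(2L))u(x)$. Its exponent differs from $\psi$ by a bounded function. On $[0,L]$, its law at time $t$ is $e^{ct}P_t$, where $c$ is the mass removed from $U$. $\square$

## 4. Examples

### 4.1. Exponents holomorphic in a cone

Suppose that, for some $c>0$, the exponent $\psi$ extends holomorphically to
$$\{\zeta\in\mathbb C^d:|\Im\zeta|<c|\Re\zeta|,\ |\Re\zeta|>1/c\}$$
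and is $o(|\zeta|)$ there. Since $\omega(\xi)=o(|\xi|)$, Cauchy's estimates give $\nabla\psi\to0$ uniformly on $B_{\mathbb C}(\xi,R\omega(\xi))$. So (b) holds with $g=\psi$ and $C_0=2$, and $X$ is smoothly entire.

Under the hypotheses of Theorem 8 of Barndorff-Nielsen and Hubalek (2008), their proof shows that $\kappa(\theta)=a\Gamma(-\alpha)\theta^\alpha+O(1)$ in a sector wider than a half-plane. Their series expansion is therefore a special case. So are the gamma process and all driftless subordinators with completely monotone Lévy density, which are covered by Ascione, Savov and Toaldo (2023).

### 4.2. Subordinated Brownian motion

Let $X$ be Brownian motion in $\mathbb R^d$, subordinated by an arbitrary subordinator with cumulant function $\kappa$. Then
$$X\text{ is entire}\iff X\text{ is smoothly entire}\iff\kappa(\theta)=o(\sqrt\theta)\quad(\theta\to\infty).$$
Necessity is Theorem 2. For sufficiency, $\psi(\zeta)=\kappa(\zeta\cdot\zeta/2)$ is holomorphic for $|\Im\zeta|<|\Re\zeta|$. Moreover $|\kappa(\theta)|\le C|\kappa(|\theta|)|$ for $\Re\theta\ge0$, because $|1-e^{-z}|\le C(1-e^{-|z|})$ for $\Re z\ge0$. Section 4.1 now applies. This settles the entire case of a question raised in Barndorff-Nielsen and Hubalek (2008), Section 4.4.

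### 4.3. Analyticity of the Lévy density is not sufficient

Consider the driftless subordinator with
$$u(x)=x^{-1-\alpha}\sin^2(x^{-\gamma}),\qquad0<\alpha<1,\quad\gamma>0.$$
Then $|\psi(\xi)|\asymp|\xi|^\alpha$. The lower bound follows from $-\Re\psi(\xi)\ge c\xi^2\int_0^{1/|\xi|}x^2u(x)\,dx$. We claim that $X$ is entire, or locally entire, exactly when
$$\alpha(1+\gamma)\le1.$$

Let $r=\min(1,x)$. Cauchy's estimates on discs of radius $r^{1+\gamma}/2$ give
$$|u^{(k)}(x)|\le C2^kk!\,r^{-1-\alpha-k(1+\gamma)}.$$
This implies (12) when $1+\gamma\le1/\alpha$. On the other hand, for fixed $k$, the derivative $u^{(k)}(x)$ has exact order $x^{-1-\alpha-k(1+\gamma)}$ along a sequence $x\to0$. If $1+\gamma>1/\alpha$, this violates (12) for large $k$.

In particular, the density $x^{-3/2}\sin^2(x^{-3})$ from Remark 5 of Barndorff-Nielsen and Hubalek (2008) is analytic in the right half-plane, but its subordinator is not locally entire.

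### 4.4. Analyticity of the Lévy density is not necessary

Let $0<\alpha<1$ and $\nu>0$, and consider the driftless subordinator with
$$u(x)=x^{-1-\alpha}\exp\{-(1-x)^{-\nu}\}\,1_{(0,1)}(x).$$
It is entire, or locally entire, exactly when $\nu>\alpha/(1-\alpha)$.

Indeed, $u$ is of Gevrey order $1+1/\nu$ near $x=1$, so (12) holds if $1+1/\nu<1/\alpha$. Conversely, (12) and Taylor's formula at $x=1$ give $u(1-y)\le C_\delta(\delta k)^{k/\alpha}y^k/k!$ for $0<y\le1/2$. Optimizing over $k$ shows that $u(1-y)=O(\exp(-Ay^{-\alpha/(1-\alpha)}))$ for every $A$. This forces $\nu>\alpha/(1-\alpha)$.

### 4.5. Processes of order one

The Meixner, normal inverse Gaussian and bivariate inverse Gaussian–normal inverse Gaussian processes all violate (a), so none of them is entire. The last has density
$$p(x,y;t)=\frac{te^t}{2\pi x^2}\exp\Big\{-\frac12\Big(\frac{t^2+y^2}x+x\Big)\Big\},\qquad x>0.$$
This is entire in $t$ at each point, but for $t=is$ and $|y|<|s|$ it is unbounded as $x\to0$. The boundedness requirement in Definition 1 therefore cannot be dropped from Theorems 2 and 3.

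## Appendix: Auxiliary results

### A.1. Estimates for Fourier transforms

**Lemma A.1.** *If $\psi(\xi)=o(|\xi|)$, then $\omega(\xi)=o(|\xi|)$ and, for each $K$,*
$$|\psi(\xi+h)-\psi(\xi)|+|\omega(\xi+h)-\omega(\xi)|=o(m)\qquad(m\to\infty),$$
*uniformly over $\omega(\xi)\le m$ and $|h|\le Km$. A subordinator without drift satisfies the hypothesis, and for it the estimate of $\psi(\xi+h)-\psi(\xi)$ also holds for complex $h$ with $\Im h\ge0$.*

**Proof.** With $Q$ the Gaussian covariance matrix,
$$\psi(\xi+h)-\psi(\xi)-\psi(h)=-\xi\cdot Qh+\int(e^{i\xi\cdot x}-1)(e^{ih\cdot x}-1)\,U(dx).$$
By the Cauchy–Schwarz inequality, this has modulus at most $2|\psi(\xi)\psi(h)|^{1/2}$. Now use $\sup_{|h|\le Km}|\psi(h)|=o(m)$. The logarithm in (2) changes by at most $\log(1+|h|)$.

For a subordinator without drift and $\Im h\ge0$,
$$|\psi(\xi+h)-\psi(\xi)|\le\int\min(2,|h|x)\,U(dx),$$
which is $o(|h|)$ by dominated convergence. $\square$

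**Lemma A.2.** *If $f$ is smooth and integrable, with bounded derivatives, then*
$$\int\xi_i^{2k}|\hat f(\xi)|^2\,d\xi\le(2\pi)^d\|f\|_1\|\partial_i^{2k}f\|_\infty.$$

**Proof.** For $f$ convolved with a Gaussian, this follows from Plancherel's theorem and partial integration. Let the variance tend to zero. $\square$

### A.2. Splitting the semigroup

**Lemma A.3.** (i) *Let $p$, $\varepsilon$ and $T$ be as in Theorem 2. Let $0<\eta<1$ and $0<\tau\le\eta^2T/5$, and put $q=e^{\tau\psi/n}$. For all large $n$ and $0\le k\le n$,*
$$(q-1)^nq^k=H_k+E_k,\qquad\|E_k\|_2\le\eta^n,$$
*where $H_k$ is the Fourier transform of a signed measure on $\{|x|\le\varepsilon\}$ of total variation at most $2^n$.*

(ii) *Let $X$ be smoothly entire, $\varepsilon>0$ and $q=e^{\psi/n}$. For $0\le k\le n$ we have $q^k=H_k+E_k$, where $H_k$ is the Fourier transform of a measure on $\{|x|\le\varepsilon\}$ of mass at most one. For each $s\in\mathbb N$, the norm $\||\xi|^sE_k\|_2$ is bounded uniformly in $k$ and $n$.*

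**Proof.** (i) The function $(q-1)^nq^k$ is the Fourier transform of
$$\sum_{j=0}^n(-1)^{n-j}\binom njP_{\tau(k+j)/n},$$
which has total variation at most $2^n$. Split this measure at $|x|=\varepsilon$. The density $f$ of the outer part is an $n$th difference of $p(x;\cdot)$, with step $\tau/n$ and nodes in $[0,2\tau]$. If $|p|\le M$, Cauchy's estimates give
$$|f|\le(\tau/n)^n\,n!\,M(2/T)^n\le M(2\tau/T)^n.$$
Hence $\|f\|_2^2\le\|f\|_1\|f\|_\infty\le M(4\eta^2/5)^n$, and Plancherel's theorem finishes the proof.

(ii) Split $P_{k/n}$ with a smooth cut-off that equals $1$ near the origin and vanishes for $|x|\ge\varepsilon$. Apply Lemma A.2 to the outer part. $\square$

### A.3. Propagation of smallness

**Lemma A.4.** *There is a constant $\Lambda=\Lambda(d)\ge2$ with the following property. If $J$ is holomorphic and bounded by $M$ on $B_{\mathbb C}(\xi,\Lambda\rho)$, and $\mu$ is the mean of $|J|$ over $B(\xi,\rho)$, then for every integer $m\ge1$*
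$$\sup_{B_{\mathbb C}(\xi,\rho)}|J|\le\Lambda^m\mu+Me^{-m}.$$

**Proof.** We may take $\xi=0$ and $\rho=1$. There is a $C=C(d)\ge1$ such that, for each polynomial $S$ of degree at most $m$, the supremum of $|S|$ over $B_{\mathbb C}(0,1)$ is at most $C^m$ times its mean over $B(0,1)$. To see this, expand $S$ in products of Legendre polynomials on a cube inscribed in the ball.

Let $S$ be the Taylor polynomial of $J$ of degree $m$. Cauchy's estimates on complex lines through $0$ give $|J-S|\le M\Lambda^{-m}$ on $B_{\mathbb C}(0,1)$. Thus $|J|\le C^m\mu+(C^m+1)M\Lambda^{-m}$ there. Take $\Lambda=2eC$. $\square$

## References

Ascione, G., Savov, M. and Toaldo, B. (2023). Regularity and asymptotics of densities of inverse subordinators. arXiv:2303.13890.

Barndorff-Nielsen, O.E. and Hubalek, F. (2008). Probability measures, Lévy measures and analyticity in time. *Bernoulli* **14** 764–790.

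Bonet, J., Fernández, C. and Meise, R. (2000). Characterization of the $\omega$-hypoelliptic convolution operators on ultradistributions. *Ann. Acad. Sci. Fenn. Math.* **25** 261–284.

Dong, H., Zeng, C. and Zhang, Q.S. (2021). Time analyticity for nonlocal parabolic equations. arXiv:2108.01128.

Ehrenpreis, L. (1960). Solution of some problems of division IV. *Amer. J. Math.* **82** 522–588.

Figueroa-López, J.E. and Houdré, C. (2009). Small-time expansions for the transition distributions of Lévy processes. *Stochastic Process. Appl.* **119** 3862–3889.

Fürdös, S., Nenning, D.N., Rainer, A. and Schindl, G. (2019). Almost analytic extensions of ultradifferentiable functions with applications to microlocal analysis. arXiv:1904.07634.

Hörmander, L. (1961). Hypoelliptic convolution equations. *Math. Scand.* **9** 178–184.

Hörmander, L. (1983). *The Analysis of Linear Partial Differential Operators I*. Berlin: Springer.

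Rüschendorf, L. and Woerner, J.H.C. (2002). Expansion of transition distributions of Lévy processes in small time. *Bernoulli* **8** 81–96.
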